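\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\vp}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bA}[1]{\overline{\cA_{#1}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Id}{\operatorname{Id}}

\title{Weakly Null Trees and Sums of Finite Dimensional Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a separable reflexive space in which every normalized weakly
null tree has a branch $C$-equivalent to the unit vector basis of
$\ell_p$, $1<p<\infty$. Odell and Schlumprecht proved that $X$ embeds
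into an $\ell_p$-sum of finite dimensional spaces, with distortion
$C^2+\vp$ on a subspace of finite codimension. We give a short proof
which uses only a monotone basis of $C[0,1]$ and the weak compactness of
the unit ball of $X$. The distortion can be lowered to $C+\vp$, and this
is optimal. A short proof of their general theorem on skipped block
sequences is also included.
\end{abstract}

\maketitle

\section{Introduction}

To embed a Banach space $X$ into an $\ell_p$-sum one has to cut every
vector of $X$ into pieces, and the cutting has to be linear. A hypothesis
on weakly null trees leads naturally to something weaker, namely cuts
whose location depends on the vector. In this paper we show that such cuts
can be produced by a single covering argument, and that an average of
fixed cuts then does equally well.

The result we have in mind is the theorem of E.~Odell and
Th.~Schlumprecht \cite[Theorem 4.1]{OS1}. Suppose that $X$ is separable
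and reflexive, that $1<p<\infty$, and that each weakly null tree in the
unit sphere of $X$ has a branch $C$-equivalent to the unit vector basis of
$\ell_p$. Then $X$ embeds into an $\ell_p$-sum of finite dimensional
spaces, and for each $\vp>0$ a finite codimensional subspace of $X$ does
so with distortion at most $C^2+\vp$. This is contained in
Theorem~\ref{T:main} below. In Corollary~\ref{C:sharp} we replace
$C^2+\vp$ by $C+\vp$, a bound which we have not seen in the literature.

The subject goes back to W.B.~Johnson and M.~Zippin \cite{JZ} and to
Johnson's work on subspaces of $L_p$ \cite{J}. The almost isometric case
is due to N.J.~Kalton and D.~Werner \cite{KW}, and a criterion in terms of
asymptotic moduli appears in \cite{JLPS}. The proof in \cite{OS1} places
$X$ in a reflexive space with a finite dimensional decomposition (FDD), by
Zippin's theorem \cite{Z}, and adjusts the FDD using \cite{JRZ}. It then
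derives a theorem on skipped block sequences from the infinite Ramsey
theorem and combines it with a blocking lemma to get an isomorphic
embedding. To get the constant it renorms, repeats the argument, and
averages. The skipped block theorem was later given an easier proof in
\cite{OS2} and was extended by C.~Rosendal \cite{R}. A more general form
of the isomorphic statement is proved in \cite[Theorem 3.2]{HOS}, again
from Zippin's theorem, the skipped block theorem and the blocking lemma.

Our proof uses none of these three results. It does keep two ideas from
the earlier work: Johnson's idea of cutting a vector at places which
depend on the vector \cite{J} (see also \cite[Lemma 5.1]{KOS} and
\cite[Corollary 4.4]{OS1}), and the averaging over shifts of \cite{KW} and
\cite{OS1}. The simplification comes from the order in which the choices
are made. We first choose a vector $z\in X$ which is to serve as an
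initial part of $x$, and only then decide where to cut and how weakly
close $x$ must be to $z$. By weak compactness finitely many $z$ suffice at
each stage. Thus the tree hypothesis is applied to finitely many sequences
at a time, all lying in $X$, and there is no need to control all skipped
blocks. The averaging can then be done at once, without a preliminary
embedding.

Section~2 fixes the terminology and contains the one fact about trees that
we need. The cuts are constructed in section~3 and the embedding in
section~4. These sections give the complete proof. In section~5, which is
not used for the embedding, we reprove the skipped block theorem
\cite[Theorem 3.3]{OS1} as well.

\section{Safe sequences in a Banach space $X$}

Throughout, $X$ is a separable infinite dimensional Banach space with unit
ball $B_X$ and unit sphere $S_X$. Concatenation of sequences is denoted by
$(s,s')$.

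A {\em tree\/} is a family $(x_\alpha)$ in $S_X$ indexed by the nonempty
finite sequences $\alpha$ in $\N$. Its {\em nodes\/} are the sequences
$(x_{(\alpha,n)})_{n=1}^\infty$, where $\alpha$ may be empty, and its
{\em branches\/} are the sequences $(x_{(n_1,\dots,n_i)})_{i=1}^\infty$.
It is {\em weakly null\/} if all its nodes are. The map
$(n_1,n_2,\dots)\mapsto\{n_1,n_1+n_2,\dots\}$ identifies these trees with
those of \cite{OS1}. If $X^*$ is separable then $S_X$ contains a weakly
null sequence, so weakly null trees exist.

\begin{defin}
Let $\cA$ be a set of infinite sequences in $X$. A finite sequence $s$ in
$X$ is {\em safe\/} for $\cA$ if every weakly null tree has a branch
$\beta$ with $(s,\beta)\in\cA$.
\end{defin}

The following lemma is the step behind the Gale--Stewart theorem on closed
games \cite{GS}, written for trees.

\begin{lem}\label{L:safe}
Let $V_1,V_2,\dots$ be subsets of $S_X$ such that every sequence $(u_n)$
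with $u_n\in V_n$ is weakly null. If $s$ is safe for $\cA$, then there is
an $n$ such that $(s,u)$ is safe for $\cA$ for all $u\in V_n$.
\end{lem}

\begin{proof}
Otherwise, for each $n$ there are $u_n\in V_n$ and a weakly null tree
$(x^n_\alpha)$ having no branch $\beta$ with $(s,u_n,\beta)\in\cA$. Put
$x_{(n)}=u_n$ and $x_{(n,\alpha)}=x^n_\alpha$. This is a weakly null tree,
and it shows that $s$ is not safe.
\end{proof}

Fix $1<p<\infty$. A finite or infinite sequence $(x_i)$ in $X$
{\em satisfies $(A,B)$-estimates\/} if, for all finitely nonzero sequences
of scalars $(a_i)$,
\[
A^{-1}\Bigl(\sum\|a_ix_i\|^p\Bigr)^{1/p}\le\Bigl\|\sum a_ix_i\Bigr\|
\le B\Bigl(\sum\|a_ix_i\|^p\Bigr)^{1/p}.
\]
This property is preserved when we rescale terms, insert zeros, or pass to
a subsequence. As in \cite{OS1}, a normalized sequence is
{\em $C$-equivalent to the unit vector basis of $\ell_p$\/} if it
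satisfies $(A,B)$-estimates for some $A,B$ with $AB\le C$. Since
necessarily $A,B\ge1$, it then satisfies $(C,C)$-estimates.

\section{A decomposition result}

In this section $X$ is reflexive, and every weakly null tree has a branch
satisfying $(A,B)$-estimates. The word ``safe'' refers to the set of all
infinite sequences in $X$ satisfying these estimates. Thus the empty
sequence is safe, and every safe sequence satisfies $(A,B)$-estimates.

We regard $X$ isometrically as a subspace of $Z=C[0,1]$. Let $(P_n)$ be
the partial sum projections of a monotone basis of $Z$, so that
$\|P_n\|\le1$, and write $P_{(m,n]}=P_n-P_m$. The sets
\[
V_n=\{u\in S_X:\|P_nu\|<1/n\}
\]
decrease. If $u_n\in V_n$ for all $n$, then every weak cluster point of
$(u_n)$ is annihilated by every $P_m$, so $(u_n)$ is weakly null by
reflexivity. Hence Lemma~\ref{L:safe} provides, for each safe $s$, a
number $n(s)\in\N$ such that for $u\in X$ and $n\ge n(s)$
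\begin{equation}\label{E:step}
\text{if $u=0$ or $\|P_nu\|<\|u\|/n$, then $(s,u)$ is safe.}
\end{equation}

\begin{prop}\label{P:cut}
For every $\vp>0$ there are integers $m_0<m_1<\cdots$ with the following
property. For each $x\in S_X$ with $P_{m_0}x=0$ there are integers
$t_0=m_0$ and $t_j\in(m_{j-1},m_j]$, $j\ge1$, such that
\begin{equation}\label{E:cut}
\frac1{B+\vp}\le
\Bigl(\sum_{k=1}^\infty\|P_{(t_{j_{k-1}},t_{j_k}]}x\|^p\Bigr)^{1/p}
\le A+\vp
\quad\text{whenever }0=j_0<j_1<\cdots.
\end{equation}
\end{prop}

\begin{proof}
Let $\delta>0$ be small and put $\delta_j=2^{-j}\delta$. We choose $m_j$
and finite sets $D_j\subset B_X$ recursively, starting with
$m_0=n(\emptyset)$ and $D_0=\{0\}$. At stage $j\ge1$ we assign to each
$z\in B_X$ an integer $t=t_j(z)>m_{j-1}$ so large that
\begin{enumerate}
\item[a)] $\|z-P_tz\|<\delta_j$, and
\item[b)] $t\ge n(s)$ for each of the finitely many safe sequences $s$ of
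length at most $j$ whose terms are differences of elements of
$D_0\cup\dots\cup D_{j-1}\cup\{z\}$.
\end{enumerate}
Since $P_t$ has finite rank,
\[
U_j(z)=\{x\in B_X:\|P_t(x-z)\|<\delta_j/t\}
\]
is a weakly open neighborhood of $z$ in $B_X$. By weak compactness there
is a finite set $D_j$ such that the sets $U_j(z)$, $z\in D_j$, cover
$B_X$. Put $m_j=\max_{z\in D_j}t_j(z)$.

Now let $x\in S_X$ with $P_{m_0}x=0$. Put $z_0=0$ and $t_0=m_0$. For
$j\ge1$ pick $z_j\in D_j$ with $x\in U_j(z_j)$, and put $t_j=t_j(z_j)$.
For all $j\ge0$ we then have, using a),
\[
\|P_{t_j}(x-z_j)\|<\delta_j/t_j\quad\text{and}\quad
\|P_{t_j}x-z_j\|<2\delta_j .
\]
For $i<j$ it follows that
\[
\|P_{t_i}(z_j-z_i)\|\le\|P_{t_j}(z_j-x)\|+\|P_{t_i}(x-z_i)\|
<2\delta_i/t_i .
\]
Put $u_{i,j}=z_j-z_i$ if $\|z_j-z_i\|\ge2\delta_i$, and $u_{i,j}=0$
otherwise. Then
\begin{gather}
u_{i,j}=0\quad\text{or}\quad\|P_{t_i}u_{i,j}\|<\|u_{i,j}\|/t_i,
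\label{E:legal}\\
\|u_{i,j}-P_{(t_i,t_j]}x\|<2\delta_i+2\delta_i+2\delta_j\le5\delta_i.
\label{E:close}
\end{gather}

Given $0=j_0<j_1<\cdots$, write $u_k=u_{j_{k-1},j_k}$ and
$v_k=P_{(t_{j_{k-1}},t_{j_k}]}x$. We claim that $(u_1,\dots,u_k)$ is safe
for every $k$. Indeed, suppose that $s=(u_1,\dots,u_{k-1})$ is safe and
let $i=j_{k-1}$. The length of $s$ is at most $i$, and its terms are
differences of elements of $\{z_0,\dots,z_i\}$. So $t_i\ge n(s)$, by b)
or, if $k=1$, by the choice of $m_0$. By \eqref{E:legal} and
\eqref{E:step}, $(s,u_k)$ is safe.

Thus $(u_k)$ satisfies $(A,B)$-estimates. Since $\sum v_k=x$ and, by
\eqref{E:close}, $\sum\|u_k-v_k\|\le10\delta$, we obtain
\[
\frac{1-10\delta}B-10\delta\le\Bigl(\sum\|v_k\|^p\Bigr)^{1/p}
\le A(1+10\delta)+10\delta .
\]
This gives \eqref{E:cut} if $\delta$ is small enough in terms of $A$, $B$
and $\vp$.
\end{proof}

\section{Embedding into $(\oplus_{j=1}^\infty F_j)_p$}

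We say that a space {\em $K$-embeds\/} into another if there is an
isomorphic embedding $T$ with $\|T\|\,\|T^{-1}\|\le K$.

\begin{thm}\label{T:main}
Let $X$ be separable and reflexive and let $1<p<\infty$. Suppose that
every weakly null tree in $S_X$ has a branch satisfying
$(A,B)$-estimates. Then $X$ embeds into an $\ell_p$-sum of finite
dimensional spaces. Moreover, for every $\vp>0$ some finite codimensional
subspace of $X$ $(AB+\vp)$-embeds into such a sum.
\end{thm}

\begin{remark}
The case $A=B=C$ gives \cite[Theorem 4.1]{OS1}, with its constant
$C^2+\vp$. The bound $AB+\vp$ for fixed $A$ and $B$ is noted in the
discussion following that theorem.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\vp>0$, take $(m_j)$ from Proposition~\ref{P:cut}, and put
$X_0=X\cap\ker P_{m_0}$. Set $m_j=m_0$ for $j<0$. Fix $M\in\N$ and define
a linear map on $X_0$ by
\[
Tx=\bigl(P_{(m_{j-M},m_j]}x\bigr)_{j=1}^\infty .
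\]
Its $j$th coordinate lies in the finite dimensional subspace
$F_j=P_{(m_{j-M},m_j]}Z$ of $Z$. We estimate $\|Tx\|$ in $\ell_p(Z)$,
which contains $(\oplus F_j)_p$.

Let $x\in S_{X_0}$, take $(t_j)$ from the proposition, and set $t_j=m_0$
for $j<0$. We compare $Tx$ with
\[
y=\bigl(P_{(t_{j-M},t_j]}x\bigr)_{j=1}^\infty .
\]
Apply \eqref{E:cut} to $0<r<r+M<r+2M<\cdots$ for $r=1,\dots,M$ and add the
$p$th powers. This yields
\[
M^{1/p}(B+\vp)^{-1}\le\|y\|\le M^{1/p}(A+\vp).
\]
The $j$th coordinate of $Tx-y$ is $w_j-w_{j-M}$, where
$w_j=P_{(t_j,m_j]}x$. For $j\le0$ we have $w_j=0$. For $j\ge1$ we have
$t_j\le m_j<t_{j+1}$, and so
\[
\|w_j\|=\|P_{m_j}P_{(t_j,t_{j+1}]}x\|\le\|P_{(t_j,t_{j+1}]}x\| .
\]
By \eqref{E:cut} with $j_k=k$ it follows that $\|Tx-y\|\le2(A+\vp)$.
Therefore, for all $x\in S_{X_0}$,
\[
\frac1{B+\vp}-\frac{2(A+\vp)}{M^{1/p}}\le\frac{\|Tx\|}{M^{1/p}}
\le A+\vp+\frac{2(A+\vp)}{M^{1/p}} .
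\]
For small $\vp$ and large $M$, $T$ is thus an embedding of $X_0$ into
$(\oplus F_j)_p$ whose distortion exceeds $AB$ by as little as we please.
Finally $X=X_0\oplus F_0$ with $F_0$ finite dimensional, so $X$ embeds
into $(\oplus_{j\ge0}F_j)_p$.
\end{proof}

The square in \cite{OS1} arises because the pair $(A,B)$ may depend on the
tree. This dependence can be removed by interleaving trees. A related
device, playing several strategies in succession, is used to obtain a
uniform constant in \cite[Section 3]{HOS}.

\begin{cor}\label{C:sharp}
Let $X$ be separable and reflexive and let $1<p<\infty$. Suppose that
every weakly null tree in $S_X$ has a branch $C$-equivalent to the unit
vector basis of $\ell_p$. Then for every $\vp>0$ some finite codimensional
subspace of $X$ $(C+\vp)$-embeds into an $\ell_p$-sum of finite
dimensional spaces.
\end{cor}

\begin{proof}
By compactness there are pairs $(A_k,B_k)$, $1\le k\le N$, with
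$A_kB_k<C+\vp$, such that whenever $A,B\ge1$ and $AB\le C$ we have
$A\le A_k$ and $B\le B_k$ for some $k$. It suffices to show that one of
these pairs satisfies the hypothesis of Theorem~\ref{T:main}. If not,
choose for each $k$ a weakly null tree $(x^k_\alpha)$ with no branch
satisfying $(A_k,B_k)$-estimates, and put
\[
x_{(n_1,\dots,n_l)}=x^k_{(n_k,n_{k+N},\dots,n_l)}
\quad\text{if } l\equiv k \pmod N,\ 1\le k\le N .
\]
This tree is weakly null. Each of its branches has, for every $k$, a
subsequence which is a branch of $(x^k_\alpha)$. So none of its branches
is $C$-equivalent to the unit vector basis of $\ell_p$, a contradiction.
\end{proof}

A variation on the example in \cite[Section 4]{OS1} shows that $C$ cannot
be replaced by a smaller number in the conclusion.

\begin{example}
Let $1<c<C$, and choose $k\in\N$ with $\theta=c\,k^{1/p-1}\le1$. Let $X$
be $\ell_p$ with the norm
\[
\|x\|=\sup\Bigl(\sum_i\max\bigl(\|x|_{I_i}\|_p,\,
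\theta\|x|_{I_i}\|_1\bigr)^p\Bigr)^{1/p},
\]
where $(I_i)$ ranges over all families of disjoint subsets of $\N$ having
at most $k$ elements each. Then $\|x\|_p\le\|x\|\le c\|x\|_p$, and
disjointly supported sequences satisfy $(1,c)$-estimates. By a gliding
hump argument every weakly null tree has a branch $C$-equivalent to the
unit vector basis of $\ell_p$.

The unit vectors $e_n$ are normalized and weakly null, and the sum of $k$
distinct ones has norm $c\,k^{1/p}$. Suppose that $X_0$ has finite
codimension and that $T:X_0\to(\oplus F_j)_p$, with $\dim F_j<\infty$,
satisfies $\|x\|\le\|Tx\|\le K\|x\|$. There are $f_n\in X_0$ with
$\|f_n-e_n\|\to0$. Since $(Tf_n)$ is weakly null, for each $\eta>0$ we can
find $n_1<\dots<n_k$ with
\[
c\,k^{1/p}-\eta\le\Bigl\|\sum_{i=1}^kf_{n_i}\Bigr\|
\le\Bigl\|\sum_{i=1}^kTf_{n_i}\Bigr\|\le Kk^{1/p}+\eta .
\]
Hence $K\ge c$.
\end{example}

\section{Games and skipped blocks}

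We now drop reflexivity and turn to the general combinatorial theorem of
\cite{OS1}. Let $\cof(X)$ be the set of closed finite codimensional
subspaces of $X$, and let $\cA\subset S_X^\omega$. In round $i$ of the
{\em $\cA$-game\/} Player~I names $Y_i\in\cof(X)$ and Player~II answers
with $y_i\in S_{Y_i}$. Player~I wins if $(y_i)\in\cA$. A strategy for
Player~I is a map $\sigma$ from finite sequences in $S_X$ to $\cof(X)$.

Let $\bA\vp$ be the set of $(x_i)\in S_X^\omega$ such that for each $n$
there is $(y_i)\in\cA$ with $\|x_i-y_i\|<\vp2^{-i}$ for $i\le n$. A
sequence lies in $\bA\vp$ as soon as each of its initial segments extends
to a member of $\bA\vp$. Also, for $(x_i)\in S_X^\omega$,
\begin{equation}\label{E:pert}
\text{if $(y_i)\in\bA\vp$ and $\|x_i-y_i\|\le\vp2^{-i}$ for all $i$,
then $(x_i)\in\bA{2\vp}$.}
\end{equation}

Suppose that $X\subset Z$ and that $Z$ has an FDD with partial sum
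projections $(P_n)$, $P_0=0$. A {\em blocking\/} is given by integers
$0=N_0<N_1<\cdots$. A sequence $(x_i)$ in $S_X$ is
{\em $(\delta_i)$-skipped\/} for this blocking if there are
$1=k_0<k_1<\cdots$ with
\begin{equation}\label{E:skip}
\|x_i-P_{(N_{k_{i-1}},N_{k_i-1}]}x_i\|<\delta_i\quad\text{for all }i.
\end{equation}
It is {\em skipped\/} if the $k_i$ can be chosen so that all these norms
are zero.

\begin{thm}[{\cite[Theorem 3.3]{OS1}}]\label{T:skip}
Given a countable family $\cB$ of subsets of $S_X^\omega$, one can embed
$X$ isometrically into a space $Z$ with an FDD in such a way that, for
each $\cA\in\cB$, the following statements are equivalent.
\begin{enumerate}
\item[a)] For all $\vp>0$, Player~I has a winning strategy in the
$\bA\vp$-game.
\item[b)] For all $\vp>0$ there are a blocking and $\delta_i\searrow0$
such that $\bA\vp$ contains all $(\delta_i)$-skipped sequences in $S_X$.
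\item[c)] For all $\vp>0$ there is a blocking such that $\bA\vp$ contains
all skipped sequences in $S_X$.
\end{enumerate}
When $X^*$ is separable, one shrinking FDD serves for all $\cA$, and $Z$
may be taken reflexive if $X$ is. In that case these statements are also
equivalent to
\begin{enumerate}
\item[d)] For all $\vp>0$, each weakly null tree has a branch in $\bA\vp$.
\end{enumerate}
\end{thm}

The assertions that the FDD is shrinking and that $Z$ is reflexive contain
the FDD form of Zippin's theorem. For these assertions we quote that
theorem, as is done in \cite{OS1}: a space with separable dual embeds into
a space with a shrinking basis, and a separable reflexive space embeds
into a reflexive space with a basis \cite{Z}. After an equivalent
renorming of the larger space the embedding is isometric.

The next lemma takes the place of \cite[Lemma 3.1]{OS1}. Conditions of
type (ii) are discussed in \cite[Section 2]{OS2}. Instead of \cite{JRZ} we
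use the classical biorthogonalization and small perturbation arguments
(cf.\ \cite[Sections 1.a and 1.f]{LT}).

\begin{lem}\label{L:coord}
Let $\Gamma\subset\cof(X)$ be countable. Then $X$ embeds isometrically
into a space $Z$ with a basis such that
\begin{enumerate}
\item[(i)] for each $n\ge0$, the finitely supported vectors of
$X\cap\ker P_n$ are dense in $X\cap\ker P_n$;
\item[(ii)] for $Y\in\Gamma$ and $\eta>0$, all sufficiently large $n$
satisfy
\[
\dist(x,Y)\le\|P_nx\|+\eta\quad\text{for all }x\in S_X .
\]
\end{enumerate}
If $X^*$ is separable we may take $\Gamma=\cof(X)$ and the basis
shrinking, with $Z$ reflexive if $X$ is.
\end{lem}

\begin{proof}
Given a basis $(e_n)$ of $Z\supset X$, let $\Lambda\subset Z^*$ be the
closed span of its coordinate functionals. We first arrange that
\begin{itemize}
\item[$(*)$] for each $Y\in\Gamma$, the restrictions to $X$ of the members
of $\Lambda\cap B_{Z^*}$ include a dense subset of the unit ball of
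$Y^\perp\subset X^*$.
\end{itemize}
If $X^*$ is separable, Zippin's theorem gives $\Lambda=Z^*$, and $(*)$
holds for all $Y$ by the Hahn--Banach theorem. In general, use the
Banach--Mazur embedding $x\mapsto\varphi(\cdot)(x)$ into $Z=C[0,1]$, where
$\varphi:[0,1]\to(B_{X^*},w^*)$ is a continuous surjection. Choose a
countable dense set $Q\subset[0,1]$, containing $0$ and $1$, such that
$\varphi(Q)$ contains a dense subset of $B_{Y^\perp}$ for each
$Y\in\Gamma$. Take the Faber--Schauder basis whose partial sums
interpolate linearly at the points of $Q$. Evaluations at these points lie
in $\Lambda$, so $(*)$ holds.

Condition $(*)$ implies (ii). Indeed, choose
$g_1,\dots,g_r\in\Lambda\cap B_{Z^*}$ whose restrictions form an
$\eta/2$-net in $B_{Y^\perp}$. For $x\in S_X$,
\[
\dist(x,Y)\le\max_i|g_i(x)|+\eta/2
\le\|P_nx\|+\max_i\|g_i-P_n^*g_i\|+\eta/2,
\]
and the last maximum tends to $0$.

It remains to obtain (i) without changing $\Lambda$. Let $(v_k)$ be
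linearly independent with dense span in $X$. Recursively put
$x_k=v_k-\sum_{i<k}f_i(v_k)x_i$, and choose $f_k\in\Lambda$ with
$f_k(x_k)=1$ and $f_k(x_i)=0$ for $i<k$. This is possible because
$\Lambda$ separates points. The system $(x_k,f_k)$ is biorthogonal. Choose
finitely supported $y_k\in Z$ with $\sum\|f_k\|\,\|y_k-x_k\|<1$. Then
\[
Rz=z+\sum_kf_k(z)(y_k-x_k)
\]
defines an automorphism of $Z$ with $Rx_k=y_k$. Since $R^*f-f\in\Lambda$
for all $f\in Z^*$, we have $R^*\Lambda=\Lambda$. Replace $(e_n)$ by the
equivalent basis $(R^{-1}e_n)$. Then $\Lambda$ is unchanged and each $x_k$
is finitely supported. So the space $X_{00}$ of finitely supported vectors
of $X$ is dense in $X$.

Finally, $P_nX_{00}=P_nX$ because $P_nX$ is finite dimensional. Let
$L:P_nX\to X_{00}$ be a linear right inverse of $P_n$. The bounded
operator $\Id-LP_n$ on $X$ fixes each point of $X\cap\ker P_n$ and maps
$X_{00}$ into $X_{00}\cap\ker P_n$. This gives (i).
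\end{proof}

\begin{proof}[Proof of Theorem \ref{T:skip}]
For each $Y\in\cof(X)$ fix a countable dense set $D(Y)\subset S_Y$. For
each $\cA\in\cB$ satisfying a) and each rational $\vp>0$ fix a winning
strategy $\sigma$ in the $\bA\vp$-game. Call $s=(y_1,\dots,y_l)$ a
{\em position\/} for $\sigma$ if $y_i\in D(\sigma(y_1,\dots,y_{i-1}))$ for
all $i\le l$, and write $|s|=l$. The subspaces $\sigma(s)$ arising in this
way form a countable set $\Gamma$, to which we apply Lemma~\ref{L:coord}.
If $X^*$ is separable we take $\Gamma=\cof(X)$ instead. Let
$K=\sup_n\|P_n\|$.

a)$\Rightarrow$b). As in \cite{OS2}, we use finite nets in place of
Ramsey's theorem. Let $\vp$ be rational, with corresponding strategy
$\sigma$, and put $\eta_i=\vp2^{-i}/6$ and $\delta_i=\eta_i/(2K+2)$. The
set
\[
\{y\in D(Y):\dist(y,P_nZ)<2\eta_i\}
\]
contains a finite $5\eta_i$-net $H(Y,i,n)$, since an infinite
$5\eta_i$-separated subset would give an infinite bounded
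$\eta_i$-separated subset of $P_nZ$.

We define increasing finite sets $H_k$ of positions, starting with
$H_1=\{\emptyset\}$. Given $H_k$, choose $N_k>N_{k-1}$ so that the
inequality in (ii) holds with $n=N_k$, $Y=\sigma(s)$ and
$\eta=\delta_{|s|+1}$ for all $s\in H_k$. Then put
\[
H_{k+1}=H_k\cup\{(s,y):s\in H_k,\ y\in H(\sigma(s),|s|+1,N_k)\}.
\]

Let $(x_i)$ satisfy \eqref{E:skip}. We construct $(y_i)$ with
$(y_1,\dots,y_i)\in H_{k_i}$ and $\|x_i-y_i\|\le6\eta_i$. Suppose that
$s=(y_1,\dots,y_{i-1})\in H_{k_{i-1}}$, as is the case for $i=1$, and let
$Y=\sigma(s)$. By \eqref{E:skip}, $\|P_{N_{k_{i-1}}}x_i\|<K\delta_i$, so
\[
\dist(x_i,S_Y)\le2\dist(x_i,Y)<2(K+1)\delta_i=\eta_i .
\]
Choose $y\in D(Y)$ with $\|x_i-y\|<\eta_i$. By \eqref{E:skip} again,
$\dist(y,P_{N_{k_i-1}}Z)<2\eta_i$. So some $y_i\in H(Y,i,N_{k_i-1})$
satisfies $\|x_i-y_i\|\le6\eta_i$, and $(s,y_i)\in H_{k_i}$ because
$s\in H_{k_i-1}$. The sequence $(y_i)$ is a play against $\sigma$ and so
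lies in $\bA\vp$. By \eqref{E:pert}, $(x_i)\in\bA{2\vp}$.

b)$\Rightarrow$c) is clear.

c)$\Rightarrow$a). Take a blocking as in c) and put $k_0=1$. In round $i$
Player~I names $Y_i=X\cap\ker P_{N_{k_{i-1}}}$. After the answer $y_i$ he
uses (i) to find a finitely supported $x_i\in S_{Y_i}$ with
$\|x_i-y_i\|\le\vp2^{-i}$, and picks $k_i>k_{i-1}$ with
$P_{N_{k_i-1}}x_i=x_i$. Then $(x_i)$ is skipped, so $(y_i)\in\bA{2\vp}$.

a)$\Rightarrow$d). Let $\sigma$ win the $\bA\vp$-game. For every
$Y\in\cof(X)$, the distance from $S_Y$ tends to $0$ along each node of a
weakly null tree. So we can choose, step by step, a branch $(x_i)$ and a
play $(y_i)$ against $\sigma$ with $\|x_i-y_i\|\le\vp2^{-i}$. Then
$(x_i)\in\bA{2\vp}$.

d)$\Rightarrow$a). Let $(f_n)$ be dense in $X^*$, and let $V_n$ be the
unit sphere of $\bigcap_{i\le n}\ker f_i$. The empty sequence is safe for
$\bA\vp$, and by Lemma~\ref{L:safe} Player~I can keep the sequence of
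answers safe in every round. Each initial segment of the outcome then
extends to a member of $\bA\vp$, so the outcome lies in $\bA\vp$.
\end{proof}

\end{document}
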